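# A short proof of the coarse kernel theorem for stable mixed commutator length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawasaki, Kimura, Maruyama, Matsushita and Mimura proved that the coarse kernel of the comparison map between two stable mixed commutator lengths is $\mathbb Z^\ell$, where $\ell$ is the dimension of a space of non-extendable quasimorphisms. We give a short elementary proof. It uses no free presentations, no cohomology, no completed chain spaces and no open mapping theorem. It applies to all normal subgroups $N\le L$ of a group $G$ with $[G,L]\le N$. A brief induction then gives the same authors' recent theorem on nilpotent quotients, with finite generation replaced by the condition $\ell<\infty$ in the description of the kernel.

## 1. The theorem

Fix a group $G$ and a normal subgroup $K$. A *$(G,K)$-commutator* is an element $[g,x]=gxg^{-1}x^{-1}$ with $g\in G$ and $x\in K$. These elements generate $[G,K]$, and $\mathrm{cl}_{G,K}$ is the corresponding word length. For $y,z\in[G,K]$ put
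$$s_K(y)=\mathrm{scl}_{G,K}(y)=\lim_{m\to\infty}\frac{\mathrm{cl}_{G,K}(y^m)}{m},\qquad d_K(y,z)=s_K(y^{-1}z).$$

Let $Q(K)^G$ be the space of homogeneous quasimorphisms $\nu\colon K\to\mathbb R$ that are invariant under conjugation by $G$. The defect of $\nu$ is $D(\nu)=\sup|\nu(xy)-\nu(x)-\nu(y)|$. Let $H^1(K)^G\subseteq Q(K)^G$ be the subspace of homomorphisms. For normal subgroups $N\le L$ of $G$, put
$$\mathcal W(G,L,N)=Q(N)^G\big/\big(H^1(N)^G+Q(L)^G|_N\big).$$

A map $f$ between groups is a *pre-coarse homomorphism* if the distance from $f(ab)$ to $f(a)f(b)$ is uniformly bounded. We write $\|\cdot\|$ for the $\ell^1$-norm.

**Theorem 1.** *Let $N\le L$ be normal subgroups of $G$ with $[G,L]\le N$, and suppose that $\ell=\dim\mathcal W(G,L,N)$ is finite. Then there are maps*
$$\Phi\colon([G,N],d_N)\to(\mathbb Z^\ell,\|\cdot\|),\qquad \Psi\colon(\mathbb Z^\ell,\|\cdot\|)\to([G,N],d_N)$$
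*with the following properties.*

1. *$\Phi$ and $\Psi$ are pre-coarse homomorphisms.*
2. *$\Psi(\mathbb Z^\ell)$ is $d_L$-bounded.*
3. *$\Psi$ is a quasi-isometric embedding.*
4. *For every $d_L$-bounded $A\subseteq[G,N]$, the map $\Phi|_A$ is a quasi-isometric embedding.*
5. *For every such $A$, we have $\sup_{y\in A}d_N(y,\Psi\Phi(y))<\infty$.*
6. *$\Phi\circ\Psi=\mathrm{id}_{\mathbb Z^\ell}$.*
7. *$\Psi(\mathbb Z^\ell)$ represents the coarse kernel, in the sense of [11], of the identity map $([G,N],d_N)\to([G,N],d_L)$. That is, it is $d_L$-bounded, and every $d_L$-bounded subset of $[G,N]$ lies in a bounded $d_N$-neighbourhood of it.*
8. *The map $y\mapsto(\Phi(y),y)$ from $([G,N],d_N)$ to $\mathbb Z^\ell\times([G,N],d_L)$ is a quasi-isometry and an isomorphism of coarse groups.*

*In particular, $\Psi$ and $\Phi|_{\Psi(\mathbb Z^\ell)}$ are mutually inverse isomorphisms of coarse groups between $\mathbb Z^\ell$ and the coarse kernel.*

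### Previous results

The main theorem of [1] ("main theorem 1" in §2.1) is (1)–(7), under the assumption that one of the following holds for some $q\ge2$. Here $\gamma_q$ denotes the lower central series.

- $N=\gamma_q(G)$ and $L=\gamma_{q-1}(G)$.
- $N\ge\gamma_q(G)$, $L=\gamma_{q-1}(G)N$, and $G\cong F/R$ with $F$ free and $R\le\gamma_q(F)$.

Both imply $[G,L]\le N$, so Theorem 1 contains that theorem.

The proof in [1, §§5–10] lifts the triple $(G,L,N)$ to a free group. There the bounded cohomology results of [5] decompose each invariant quasimorphism into a homomorphism, its *core*, and an extendable part. The cores supply $\Psi$. The metric estimates come from the open mapping theorem for Banach spaces of quasimorphisms.

The same authors later treated rational chains in [2] and gave another proof for group elements in [3], the most recent one I know. For finitely generated $G$, the paper [3] covers consecutive terms of the lower central series, and also $L=G$ with $G/N$ nilpotent. It adds the splitting (8) and the coarse density of $[G,N]$ in $[G,L]$. That proof (see [3, §1.4]) retains the free lift, the cohomological decomposition and the cores. It combines them with a duality theory for completed spaces of real chains.

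### What is new

The proof below works inside $G$ and rests on three observations.

- A quasimorphism induces a homomorphism on a group of sequences. Extending that homomorphism extends the quasimorphism, in one step and with control of the defect (Lemma 2).
- The homomorphism that must be subtracted before extending can be written down directly from growth rates (Lemma 4). This replaces the free lift, the cohomology and the cores.
- The error bound for these growth rates, taken at $m=1$, bounds the coordinates of a class in $\mathcal W(G,L,N)$ by the defect (Proposition 5). Together with Lemma 4, this replaces the Banach space theory.

Section 3 is the entire proof of Theorem 1. Section 4, on nilpotent quotients, and the appendix are supplements.

Several ingredients are borrowed. The products $\prod_i[g_i,x_i^m]$ and their growth rates appear in [7] and [1, §8.1], and [4] studies the growth rates as a bilinear form. The extension criterion in Lemma 2 is in [1, §8.2], where it is deduced by Zorn's lemma from an extension theorem for virtually split sequences. The evaluation map and the rounding that makes (6) exact are from [1]. The use of sequences of powers is adapted from Calegari–Zhuang [9] and Kawasaki [10].

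## 2. Four standard facts

Let $K$ be a normal subgroup of $G$.

**(S1)** Conjugates and inverses of $(G,K)$-commutators are again $(G,K)$-commutators. So interchanging two adjacent factors in a product of elements of $K$ multiplies the product by one such commutator. For $x,y\in K$, we can turn $x^my^m$ into $(xy)^m$ by $m-1$ interchanges. Hence
$$\mathrm{cl}_{G,K}\big(x^my^m(xy)^{-m}\big)\le m\qquad(m\ge1).$$
It follows that $s_K(yz)\le s_K(y)+s_K(z)+1$ on $[G,K]$. In particular, a set is $d_K$-bounded exactly when $s_K$ is bounded on it.

**(S2)** If $\nu\in Q(K)^G$, then $|\nu([g,x])|\le D(\nu)$ for $g\in G$ and $x\in K$, because $\nu(gxg^{-1})+\nu(x^{-1})=0$. Hence $|\nu|\le 2D(\nu)\,\mathrm{cl}_{G,K}$ on $[G,K]$, and homogeneity gives
$$|\nu(y)|\le 2D(\nu)\,s_K(y)\qquad(y\in[G,K]).$$

**(S3)** For $y\in[G,K]$,
$$s_K(y)\le\sup\{|\nu(y)| : \nu\in Q(K)^G,\ D(\nu)\le1\}.$$
Indeed, the mixed Bavard duality theorem [6, Theorem 1.2] says that the supremum equals $2s_K(y)$. The earlier proofs also rely on this duality. The appendix gives a short direct proof of the inequality.

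**(S4)** If $[G,K]\le P\le K$, then every homomorphism $P\to\mathbb R$ that vanishes on $[G,K]$ extends to a $G$-invariant homomorphism $K\to\mathbb R$. This holds because $K/[G,K]$ is abelian and $\mathbb R$ is divisible.

## 3. Proof of Theorem 1

Throughout this section, $[G,L]\le N\le L$ and $\mathcal W=\mathcal W(G,L,N)$.

### Extension

**Lemma 2.** *Let $\mu\in Q(N)^G$ satisfy $|\mu([g,x])|\le D(\mu)$ for all $g\in G$ and $x\in L$. Then $\mu$ extends to some $\psi\in Q(L)^G$ with $D(\psi)\le2D(\mu)$.*

*Proof.* Let $\operatorname{Lim}$ be a linear functional of norm one on bounded real sequences that extends the ordinary limit. In the group $L^{\mathbb N}$ of all sequences $\mathbf u=(u_m)_{m\ge1}$, consider
$$P=\{\mathbf u\in N^{\mathbb N}:\mu(u_m)=O(m)\},\qquad h(\mathbf u)=\operatorname{Lim}\frac{\mu(u_m)}{m}\quad(\mathbf u\in P).$$
Since $D(\mu)/m\to0$, the set $P$ is a subgroup and $h$ is a homomorphism. By hypothesis, every $(G^{\mathbb N},L^{\mathbb N})$-commutator lies in $P$ and is killed by $h$. By (S4), $h$ extends to a $G^{\mathbb N}$-invariant homomorphism $h\colon L^{\mathbb N}\to\mathbb R$. Define
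$$\psi(x)=h(x,x^2,x^3,\dots)\qquad(x\in L).$$
Then $\psi$ is homogeneous and $G$-invariant, and it equals $\mu$ on $N$.

For $x,y\in L$, put $u_m=x^my^m(xy)^{-m}$. By (S1), $u_m$ is a product of at most $m$ $(G,L)$-commutators. So $u_m\in N$ and $|\mu(u_m)|\le2mD(\mu)$. Therefore
$$|\psi(x)+\psi(y)-\psi(xy)|=|h(\mathbf u)|\le2D(\mu).\qquad\square$$

### Slopes

Let $E$ be the group of functions $\mathbb Z\to N$, under pointwise multiplication, generated by the functions
$$m\mapsto[g,x^m]\qquad(g\in G,\ x\in L).$$

**Lemma 3.** *For each $w\in E$ there is a constant $c_w$ such that the following hold for all $m\in\mathbb Z$ and $\nu\in Q(N)^G$.*

*(a) $\mathrm{cl}_{G,L}(w(m))\le c_w$, and $w(m)\equiv w(1)^m$ modulo $[G,N]$.*

*(b) The slope $\langle\nu,w\rangle=\lim_{n\to\infty}\nu(w(n))/n$ exists, and*
$$|\nu(w(m))-m\langle\nu,w\rangle|\le c_wD(\nu).$$

*For a generator one can take $c_w=1$. The slope is linear in $\nu$ and a homomorphism in $w$.*

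*Proof.* A generator $w(m)=[g,x^m]$ satisfies
$$w(m+n)=w(m)\cdot x^mw(n)x^{-m}.\tag{$*$}$$
So $w$ is a homomorphism modulo $[G,N]$, which gives (a). Also $\nu\circ w$ is a quasimorphism on $\mathbb Z$ of defect at most $D(\nu)$. A quasimorphism differs from its homogenization by at most its defect [8, Lemma 2.21], which gives (b).

For a product of $t$ generators and inverses of generators, take $c_w=2t$. Part (a) holds because $N/[G,N]$ is abelian. Part (b) holds because $\nu$ is additive on $t$ factors up to an error of at most $tD(\nu)$. The last assertion follows from the definition of the slope. $\square$

Call $w\in E$ a *relation* if $w(1)=1$. By Lemma 3(a), a relation takes its values in a $d_L$-bounded subset of $[G,N]$.

**Lemma 4.** *An element $\nu\in Q(N)^G$ represents $0$ in $\mathcal W$ if and only if $\langle\nu,w\rangle=0$ for every relation $w$. In that case,*
$$|\nu(y)|\le4D(\nu)\,s_L(y)\qquad(y\in[G,N]).$$

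*Proof.* Suppose that $\nu=k+\psi|_N$ with $k\in H^1(N)^G$ and $\psi\in Q(L)^G$. On the values of a relation $w$, the function $k$ vanishes and $\psi$ is bounded by (S2). So $\langle\nu,w\rangle=0$.

Conversely, suppose that $\langle\nu,\cdot\rangle$ vanishes on relations. The relations form the kernel of the surjective homomorphism $E\to[G,L]$, $w\mapsto w(1)$. Hence
$$k(w(1))=\langle\nu,w\rangle$$
defines a homomorphism $k\colon[G,L]\to\mathbb R$. If $x\in N$, then $\nu([g,x^m])$ is bounded by (S2), so $k([g,x])=0$. By (S4), $k$ extends to an element $k\in H^1(N)^G$.

Put $\mu=\nu-k$, so that $D(\mu)=D(\nu)$. Lemma 3(b), for a generator and $m=1$, says that $|\mu([g,x])|\le D(\mu)$ for all $g\in G$ and $x\in L$. By Lemma 2, $\nu=k+\psi|_N$ with $\psi\in Q(L)^G$ and $D(\psi)\le2D(\nu)$. Thus $\nu$ represents $0$. On $[G,N]$ we have $\nu=\psi$, so the inequality follows from (S2). $\square$

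### The two estimates

**Proposition 5.** *Suppose that $\dim\mathcal W=\ell<\infty$. Then there are a tuple $\phi=(\nu_1,\dots,\nu_\ell)$ of elements of $Q(N)^G$, a map $\sigma\colon\mathbb Z^\ell\to[G,N]$ and a constant $C$ such that*
$$s_N(y)\le C\big(s_L(y)+\|\phi(y)\|\big)\qquad(y\in[G,N]),\tag{A}$$
$$s_L(\sigma(a))\le C,\qquad\|\phi(\sigma(a))-a\|\le C\qquad(a\in\mathbb Z^\ell).\tag{B}$$

*Proof.* By Lemma 4, the relations $w$ define linear functionals $\langle\cdot,w\rangle$ on $\mathcal W$ whose common kernel is zero. These functionals therefore span the dual of $\mathcal W$. Choose relations $w_1,\dots,w_\ell$ giving a basis of the dual, and choose $\nu_1,\dots,\nu_\ell$ with $\langle\nu_j,w_i\rangle=\delta_{ij}$. Put
$$\sigma(a_1,\dots,a_\ell)=w_1(a_1)\cdots w_\ell(a_\ell).$$
By Lemma 3, $\mathrm{cl}_{G,L}(\sigma(a))$ is bounded and $\nu_j(\sigma(a))=a_j+O(1)$. This is (B).

For (A), put $c=\sum_j c_{w_j}$ and $\Delta=\sum_jD(\nu_j)$. Let $\nu\in Q(N)^G$ have $D(\nu)\le1$, and put $b_j=\langle\nu,w_j\rangle$. Since $w_j(1)=1$, Lemma 3(b) at $m=1$ gives $|b_j|\le c$.

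The quasimorphism $\nu-\sum_jb_j\nu_j$ has defect at most $1+c\Delta$. It represents $0$ in $\mathcal W$, because the basis functionals vanish on it. So Lemma 4 gives
$$|\nu(y)|\le4(1+c\Delta)\,s_L(y)+c\,\|\phi(y)\|\qquad(y\in[G,N]).$$
Take the supremum over $\nu$ and apply (S3). $\square$

### Conclusion

The rest of the proof uses only (A), (B), (S1) and (S2).

Fix an integer $n>2C$. Put $\Psi(a)=\sigma(na)$, and obtain $\Phi(y)$ by rounding each coordinate of $\phi(y)/n$ to a nearest integer. Then (B) gives (2). It also gives $\|\phi(\Psi(a))/n-a\|<1/2$, and hence (6). Since the $\nu_j$ are quasimorphisms, $\Phi$ is a pre-coarse homomorphism, and
$$\|\phi(y^{-1}z)\|=n\,\|\Phi(y)-\Phi(z)\|+O(1).$$

Write $\asymp$ for equality up to uniform multiplicative and additive constants. Then
$$d_N(y,z)\ \asymp\ d_L(y,z)+\|\Phi(y)-\Phi(z)\|\qquad(y,z\in[G,N]).\tag{$**$}$$
The upper bound on $d_N$ is (A) applied to $y^{-1}z$. The lower bound follows from $s_L\le s_N$ and from (S2) for the $\nu_j$.

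On a $d_L$-bounded set, $(**)$ becomes $d_N(y,z)\asymp\|\Phi(y)-\Phi(z)\|$. This is (4), and the remaining assertions follow.

- Assertion (3) follows from (2), (4) and (6).
- The elements $\Psi(a+b)$ and $\Psi(a)\Psi(b)$ all lie in one $d_L$-bounded set, and $\Phi$ takes the value $a+b+O(1)$ on both. By (4), their $d_N$-distance is uniformly bounded. This completes (1).
- For $y\in A$, the elements $y$ and $\Psi\Phi(y)$ lie in the $d_L$-bounded set $A\cup\Psi(\mathbb Z^\ell)$ and have the same image under $\Phi$. So (4) gives (5).
- Assertion (7) follows from (2) and (5).
- The map in (8) is a pre-coarse homomorphism, and it is a quasi-isometric embedding by $(**)$. It sends $y\,\Psi(a-\Phi(y))$ to within a uniformly bounded distance of $(a,y)$, so it is coarsely surjective. This gives (8).

This proves Theorem 1. $\blacksquare$

**Remark.** The additional statements in [1, §10.2] about $\Psi$ and the unstabilized lengths also hold. We saw that $\mathrm{cl}_{G,L}\circ\Psi$ is bounded. By $(*)$ and (S1), $\Psi(a+b)$ and $\Psi(a)\Psi(b)$ differ by a bounded number of $(G,N)$-commutators. So $\Psi$ is a pre-coarse homomorphism for $\mathrm{cl}_{G,N}$. Since $\mathbb Z^\ell$ is finitely generated, $\Psi$ is also large-scale Lipschitz for $\mathrm{cl}_{G,N}$.

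## 4. Supplement: nilpotent quotients

Let $N\le L$ be normal subgroups of $G$. Put $L_0=L$ and $L_{i+1}=[G,L_i]$. Say that $(G,L,N)$ has *class at most $c$* if $L_c\le N$. This holds for some $c$ whenever $G/N$ is nilpotent. The condition passes to $(G_0,L\cap G_0,N\cap G_0)$ for every subgroup $G_0\le G$.

**Theorem 6.** *Theorem 1 remains true if the hypothesis $[G,L]\le N$ is replaced by the hypothesis that $(G,L,N)$ has finite class.*

As in [3], we work along a central series. We need the following standard fact.

**Lemma 7.** *Suppose that $G$ is generated by $g_1,\dots,g_r$ and that $(G,L,N)$ has class at most $c$. Then every element of $[G,L]$ is a product of at most $cr$ $(G,L)$-commutators and an element of $[G,N]$.*

*Proof.* For $i\ge1$, the commutator map $G\times L_{i-1}\to L_i/L_{i+1}$ has abelian target and is a homomorphism in each variable. So each element of $L_i$ is congruent modulo $L_{i+1}$ to some $[g_1,x_1]\cdots[g_r,x_r]$ with $x_j\in L_{i-1}$. Apply this for $i=1,\dots,c$, and note that $L_{c+1}\le[G,N]$. $\square$

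*Proof of Theorem 6.* It suffices to prove Proposition 5 for triples of class at most $c$. We use induction on $c$, and the case $c=1$ is done. For $c\ge2$, put $M=[G,L]N$. Then $(G,L,M)$ has class at most $1$ and $(G,M,N)$ has class at most $c-1$.

*Dimensions.* The natural sequence
$$0\to\mathcal W(G,L,M)\to\mathcal W(G,L,N)\to\mathcal W(G,M,N)\to0$$
is exact. Only injectivity on the left is not immediate from the definitions. For this it suffices to show that any $\nu\in Q(M)^G$ vanishing on $[G,N]$ is a homomorphism.

Let $x,y\in M$ and $H=\langle x,y\rangle$. By Lemma 7 for $(H,H,N\cap H)$, the function $\nu$ is bounded on $[H,H]$. Hence
$$m\big(\nu(x)+\nu(y)-\nu(xy)\big)=\nu\big(x^my^m(xy)^{-m}\big)+O(1)$$
is bounded in $m$, so $\nu(xy)=\nu(x)+\nu(y)$.

Thus $\ell=\ell'+\ell''$, where $\ell'=\dim\mathcal W(G,L,M)$ and $\ell''=\dim\mathcal W(G,M,N)$. Take $\phi',\sigma'$ for $(G,L,M)$ as constructed in Proposition 5. Take $\phi'',\sigma''$ for $(G,M,N)$ by induction. Put $\phi=(\phi'|_N,\phi'')$. Combining the two inequalities (A) gives (A) for $(G,L,N)$.

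*The map $\sigma$.* Let $G_0$ be the subgroup generated by the finitely many elements $g,x$ that occur in the relations defining $\sigma'$. Lemma 3(a) for $(G_0,L\cap G_0,M\cap G_0)$ shows that $\sigma'$ takes values in $[G_0,M\cap G_0]$. Lemma 7 for $(G_0,M\cap G_0,N\cap G_0)$ then gives $\tau(a)\in[G,N]$ at uniformly bounded $d_M$-distance from $\sigma'(a)$. For $a\in\mathbb Z^{\ell'}$ and $b\in\mathbb Z^{\ell''}$, put
$$\sigma(a,b)=\tau(a)\,\sigma''\big(b-\lfloor\phi''(\tau(a))\rfloor\big)\in[G,N],$$
where the floor is taken in each coordinate.

Then $\phi''(\sigma(a,b))=b+O(1)$. Since $s_M\circ\sigma''$ is bounded, $\sigma(a,b)$ is at uniformly bounded $d_M$-distance from $\sigma'(a)$. So $s_L(\sigma(a,b))$ is bounded, and $\phi'(\sigma(a,b))=a+O(1)$ by (S2). This is (B). $\square$

Suppose now that $G$ is finitely generated and $G/N$ is nilpotent. Then $\mathcal W(G,G,N)$ is known to be finite-dimensional (see [5] and [1, §3.3]), and $[G,N]$ is coarsely dense in $([G,G],d_G)$ by Lemma 7. Theorem 6 therefore gives the isomorphism of coarse groups
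$$([G,N],d_N)\cong\mathbb Z^\ell\times([G,G],d_G)$$
of the main theorem of [3].

## Appendix: a direct proof of (S3)

The device of Lemma 2 also proves (S3); compare [9, 10]. Fix $y\in[G,K]$, and put
$$P=\{\mathbf u\in[G,K]^{\mathbb N}:s_K(u_m)=O(m)\},\qquad p(\mathbf u)=\limsup_{m\to\infty}\frac{s_K(u_m)}m.$$
By (S1), $P$ is a group and $p$ is subadditive. Also $p(\mathbf u^n)=|n|\,p(\mathbf u)$, and $p$ vanishes on the subgroup $B=[G^{\mathbb N},K^{\mathbb N}]$ of $P$. So $p$ induces a seminorm on the rational vector space $(P/B)\otimes\mathbb Q$.

The Hahn–Banach theorem, which holds equally for real-valued functionals on rational vector spaces, gives a homomorphism $h\colon P\to\mathbb R$ with $|h|\le p$ and $h(y,y^2,\dots)=s_K(y)$. Extend $h$ to $K^{\mathbb N}$ by (S4), and put $\nu(x)=h(x,x^2,\dots)$ for $x\in K$. Then $\nu$ is homogeneous and $G$-invariant, and $\nu(y)=s_K(y)$. For $x,z\in K$, (S1) gives
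$$|\nu(x)+\nu(z)-\nu(xz)|\le p\big((x^mz^m(xz)^{-m})_m\big)\le1.$$
So $D(\nu)\le1$, which proves (S3). $\square$

## References

Items [1]–[5] are by M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita and M. Mimura.

[1] *Coarse group theoretic study on stable mixed commutator length*, arXiv:2306.08618.

[2] *Coarse geometry of stable mixed commutator length I: duality and functional analysis on chains*, arXiv:2605.19843.

[3] *Coarse geometry of stable mixed commutator length II: coarse kernels for nilpotent quotients*, arXiv:2611.16600.

[4] *Flux homomorphism and bilinear form constructed from Shelukhin's quasimorphism*, arXiv:2503.10283.

[5] *The space of non-extendable quasimorphisms*, arXiv:2107.08571.

[6] M. Kawasaki, M. Kimura, T. Matsushita and M. Mimura, *Bavard's duality theorem for mixed commutator length*, Enseign. Math. 68 (2022), 441–481.

[7] S. Maruyama, T. Matsushita and M. Mimura, *Invariant quasimorphisms for groups acting on the circle and non-equivalence of SCL*, arXiv:2203.09221.

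[8] D. Calegari, *scl*, MSJ Memoirs 20, Mathematical Society of Japan, 2009.

[9] D. Calegari and D. Zhuang, *Stable W-length*, arXiv:1008.2219.

[10] M. Kawasaki, *Bavard's duality theorem on conjugation-invariant norms*, arXiv:1606.01961.

[11] A. Leitner and F. Vigolo, *An Invitation to Coarse Groups*, Lecture Notes in Mathematics 2339, Springer, 2023.
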